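\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\He}{\mathrm{He}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\ }

\begin{document}
\title{Gompertz Law and Mortality Plateau in the\\ Bit-String Model for Biological Aging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve for the stationary state of the bit-string model with both deleterious and helpful mutations, for any threshold and reproduction age. For rare mutations we prove that mortality follows the Gompertz law times a power of the age, and then settles on a plateau at $1/2$.
\end{abstract}

Adult mortality in many species grows roughly exponentially with age and levels off among the oldest individuals \cite{Vaupel}. These two features are called the Gompertz law and the mortality plateau. Penna \cite{Penna} introduced the bit-string model to obtain senescence from inherited mutations, and his simulations showed a stationary state whose age distribution falls faster than exponentially. Many simulations followed \cite{Stauffer}. The analytical solutions \cite{Almeida,CMC02,CM03} make mutations irreversible, whereas in the original model a bit can flip both ways. Within these solutions, a plateau was obtained by softening the death rule \cite{CMC02}, and a Gompertz law at early ages was derived with the help of a numerically observed relation \cite{CM05}. Coe, Mao and Cates \cite{CMC04} added helpful mutations at a much smaller rate than deleterious ones, assuming that all bits behind the first set bit are also set. They point out that this description fails when the two rates are comparable.

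In this paper we keep the equal rates, the sharp death rule and the age-independent Verhulst factor of \cite{Penna}. We find the asymptotic mortality curve for every threshold, with its prefactor and error bounds, and an exact recursion valid at finite mutation rate. To our knowledge, this is the first proof that the Gompertz law and a plateau both follow from these rules. Some of the underlying ideas are older. Charlesworth \cite{Charlesworth} obtained exponential mortality from a balance of mutation and selection in a linear approximation, although nonlinear effects can change such predictions drastically \cite{WES}. Mueller and Rose \cite{MR} attributed plateaus to the vanishing of selection at old ages. A population of equally fit genomes is described by the principal eigenvector of their mutation graph \cite{NCH}, and for a Hamming ball that vector is given by Krawtchouk polynomials \cite{AS}.

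We identify a genome with the set $g\subset[B]=\{1,\dots,B\}$ of its bits equal to one. An individual tolerates $T\ge0$ mutations, as in \cite{Penna}; the threshold of most later papers is our $T+1$. It dies at the age $\ell(g)$, the position of the $(T+1)$-th one, with $\ell(g)=B+1$ if there is none. At each time step it must also pass the Verhulst test, with probability $V_t=1-N(t)/N_{max}$. Each survivor older than $R\ge0$ then has $b$ babies ($b=1$ in \cite{Penna}). We take $B\ge R+2$. As in \cite{CM03}, the population is infinite and bits mutate independently. Each bit flips with probability $u<1/2$, so a mean of $M$ flips per birth corresponds to $u=M/B$. With $Q$ the mutation matrix, the numbers of individuals of age $a$ and genome $g$ obey
\begin{equation}\label{dyn}
\begin{aligned}
N_{t+1}(a,g)&=V_t\,{\bf 1}[\ell(g)>a]\,N_t(a-1,g)\quad(1\le a\le B),\\
N_{t+1}(0,\cdot)&=bQ\sum_{a>R}N_{t+1}(a,\cdot).
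\end{aligned}
\end{equation}

We begin with the stationary state. Put $V=1/\lambda$, and let $\psi$ be the distribution of genomes among newborns. Then $N(a,g)\propto\lambda^{-a}{\bf 1}[\ell(g)>a]\psi(g)$, and
\begin{equation}\label{stat}
\psi=QW\psi,\qquad W(g)=b\sum_{R<a<\ell(g)}\lambda^{-a}.
\end{equation}
The Perron root of $QW$ decreases strictly from $\infty$ to $0$ as $\lambda$ grows, so (\ref{stat}) determines $\lambda$ and $\psi>0$ uniquely. Summing over $g$ shows that $\lambda<\Lambda\le 1+b$, where $\Lambda>1$ solves
\[
\Lambda^R(\Lambda-1)=b .
\]

If $\lambda>1$ and $b\le2$, this state attracts every population with $N(0)<N_{max}$ that is able to reproduce. The argument is standard \cite{Cushing}. Equation (\ref{dyn}) is a fixed nonnegative matrix times the scalar $V_t$. The classes that can still reproduce form a primitive block, having cycles of lengths $R+1$ and $R+2$, and the remaining block is nilpotent. The composition therefore converges, and $y=N/N_{max}$ obeys $y_{t+1}=\lambda_ty_t(1-y_t)$ with $\lambda_t\le3$ and $\lambda_t\to\lambda\in(1,3)$. Thus $y_t$ stays away from $0$ and $1$. Its limit set is a compact invariant set of the logistic map in $(0,1)$, which must be the fixed point $1-1/\lambda$.

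We write $\Pr$ for probabilities under $\psi$. The genetic mortality and the frequency of the deleterious mutation at age $a$ are
\[
q(a)=\Pr(\ell=a\mid\ell\ge a),\qquad p(a)=\Pr(a\in g).
\]
Let $L=\lceil\log_\Lambda(1/u)\rceil$, and let $h$ be the largest zero of the Hermite polynomial $\He_{T+1}$, where $\He_0=1$ and $\He_{k+1}(x)=x\He_k(x)-k\He_{k-1}(x)$. All constants below, including those in $O(\cdot)$ and $\asymp$, depend only on $T$, $R$ and $b$.

\medskip
\noindent{\bf Theorem 1.} {\it Fix $T$, $R$ and $b>0$. The following hold for all small $u$ and all $B\ge2L$, and so for $u=M/B$ with $M$ fixed and $B$ large.

{\rm(i)} For $T<a\le L$,
\[
q(a)=(T+1)\,\frac{(a-1)\cdots(a-T)}{L^T}\;u\,\Lambda^{(a-R-1)_+}
\Big[1+O\big(L^{-1/4}+\Lambda^{-(L-a)/2}\big)\Big],
\]
where the product is $1$ if $T=0$.

{\rm(ii)} At all ages $q(a)\le1/2$. For $L<a\le B$,
\[
q(a)=\frac12-O\Big(\lambda^{L-a}+\frac{T}{\sqrt L+a-L}\Big).
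\]
For each fixed integer $j$, $q(L+j)$ stays bounded away from zero as $u\to0$.

{\rm(iii)} The stationary Verhulst factor $1/\lambda$ satisfies
\[
\lambda^R(\lambda-1)=b\big[1-u\big(L-h\sqrt L+O(1)\big)\big].
\]

{\rm(iv)} We have $p(a)=T/L+O(L^{-5/4})$ for $a\le L-C\log L$, and $p(a)=1/2-O(\lambda^{L-a})$ for $a>L$.}

\medskip
The Gompertz slope $\log\Lambda$ is thus, to leading order, the rate of Verhulst deaths. The law holds until a bounded window around $L$, where the plateau takes over. The power of the age counts the positions of the tolerated mutations. An even distribution of these positions was an ansatz in \cite{CM03}, and here it is proved.

Successive age classes have the ratio $(1-q(a))/\lambda$. By (i), $q$ increases strictly for $\max(R,T)<a\le L-C$, which proves the faster than exponential decay seen in \cite{Penna} over this range. Since $W$ decreases with $R$, so do $\lambda$ and the total population. Finally, (iv) shows that the evolutionary pressure persists far beyond $R$ and ends near $L$.

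The errors in Theorem 1 decay slowly, and it is not meant as a numerical approximation at $B=32$. For finite parameters we have an exact solution instead. Let
\[
I_n=\{x\subset[n]:|x|\le T\},\qquad w_n=b\lambda^{-n}{\bf 1}[n>R],\qquad \zeta=\frac1{1-2u},
\]
and let $P_\pm=\frac12\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$ act on bit $n$. Starting from $G_0(z)=1/z$, define matrices indexed by $I_n$:
\begin{equation}\label{rec}
\begin{aligned}
F_n(z)&=\big[G_{n-1}(z)\otimes P_++G_{n-1}(\zeta z)\otimes P_-\big]\big|_{I_n\times I_n},\\
G_n(z)&=\big(F_n(z)^{-1}-w_n\big)^{-1}.
\end{aligned}
\end{equation}
We write $\psi_n(x)=\Pr(g\cap[n]=x)$ for the distribution of the first $n$ bits.

\medskip
\noindent{\bf Theorem 2.} {\it For any $0<u<1/2$, $\lambda$ is the only value for which the largest eigenvalue of $w_nF_n(1)$ is below $1$ for $n<B$ and equal to $1$ for $n=B$. On $I_B$, $\psi$ is the corresponding eigenvector. Starting from $d_B=0$, the other marginals are given on $I_{n-1}$ by
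\[
d_{n-1}(x)=\sum_{x'\in I_n,\ x'\cap[n-1]=x}\big(w_n\psi_n(x')+d_n(x')\big),
\qquad \psi_{n-1}=G_{n-1}(1)\,d_{n-1}.
\]
For $T=0$ the matrices are numbers, and}
\[
q(a)=\frac12\Big(1-\frac{G_{a-1}(\zeta)}{G_{a-1}(1)}\Big).
\]

\medskip
In general $1-q(a)=\sum_{I_a}\psi_a/\sum_{I_{a-1}}\psi_{a-1}$. For each trial value of $\lambda$, the problem on $2^B$ genomes is reduced to $O(B^2)$ operations on matrices of size $O(B^T)$.

\bigskip
\noindent{\bf Proof of Theorem 1.} We write $f(a)=\Pr(\ell=a)$ and $m_k(n)=\Pr(|g\cap[n]|=k)$.

\step{Step 1: the scales.}
In (\ref{stat}), count only parents with no ones in $[n]$ and babies with no flips there. This gives
\begin{equation}\label{crude}
(1-u)^n\,b\sum_{a=R+1}^n\lambda^{-a}\le1\qquad(n\le B).
\end{equation}
Taking $n$ large and fixed, and using $\lambda<\Lambda$, we get $\lambda\to\Lambda$ as $u\to0$. In particular $\lambda>1$. Define
\[
s_a=\lambda^{-(a-R-1)_+},\qquad U_a=s_a/u,\qquad 1-uE=\lambda^R(\lambda-1)/b .
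\]
Then $W=(1-s_\ell)/(1-uE)$, so (\ref{stat}) and its sum over $g$ become
\begin{equation}\label{eig}
(1-uE)\psi=Q(1-s_\ell)\psi,\qquad E=\sum_gU_{\ell(g)}\psi(g).
\end{equation}
With $n=2L$, (\ref{crude}) reads $1-uE\ge(1-u)^{2L}(1-s_{2L+1})$. For small $u$ we have $s_{2L+1}\le u$, hence $0<E\le2L+1$ and $\lambda=\Lambda-O(uL)$. Consequently, for $a\le L+1$,
\[
\lambda^a=\Lambda^a(1+O(uL^2)),\qquad U_a\asymp\Lambda^{L-a},
\]
and $U_a\le C\lambda^{L-a}$ at all ages. Let $K$ be the largest age with $U_K\ge L^2$. Then $L-K\asymp\log L$, and
\begin{equation}\label{deadK}
\Pr(\ell\le K)\le E/U_K=O(1/L).
\end{equation}

\step{Step 2: the effect of one bit.}
We claim that, for $a\notin g$,
\begin{equation}\label{bit}
\frac1{1+U_a}\le\frac{\psi(g\cup a)}{\psi(g)}\le1 .
\end{equation}
Let $Q'$ be the mutation matrix of the other bits. Apply it to the two functions $(1-s_{\ell(g)})\psi(g)$ and $(1-s_{\ell(g\cup a)})\psi(g\cup a)$, and let $\rho(g)$ be the second result divided by the first. By (\ref{eig}), the ratio in (\ref{bit}) equals $\phi(\rho(g))$, where
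\[
\phi(r)=\frac{u+(1-u)r}{1-u+ur}
\]
is increasing. Adding a one at $a$ either leaves $\ell$ unchanged or lowers it to a value at least $a$. Therefore
\[
(1-s_a)(1-s_{\ell(g)})\le1-s_{\ell(g\cup a)}\le1-s_{\ell(g)} .
\]
If $r_+$ and $r_-$ are the maximum and minimum of the ratio in (\ref{bit}), it follows that $r_+\le\phi(r_+)$ and $r_-\ge\phi((1-s_a)r_-)$. The first inequality gives $r_+\le1$. The second gives $(1-u)s_ar_-+u(1-s_a)r_-^2\ge u$, hence $(s_a+u)r_-\ge u$. This proves (\ref{bit}).

By summation, (\ref{bit}) also holds for every $\psi_n$ with $n\ge a$. In particular,
\begin{equation}\label{half}
\frac{m_T(a-1)}{2+U_a}\le f(a)\le\frac{m_T(a-1)}2,\qquad
\frac1{2+U_a}\le p(a)\le\frac12 .
\end{equation}
This gives $q(a)\le1/2$ and the second statement of (iv). Moreover, $\emptyset$ is the most probable of the $O(L^T)$ elements of $I_K$. With (\ref{deadK}), this yields
\begin{equation}\label{poly}
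\psi_n(\emptyset)\ge\psi_L(\emptyset)\ge2^{K-L}\psi_K(\emptyset)\ge L^{-C}\qquad(n\le L).
\end{equation}

\step{Step 3: an equation for the first $n$ bits.}
Let $n\le L$, and put $Y_n(x)=\sum_{g\cap[n]=x}U_{\ell(g)}\psi(g)$. Then
\[
Y_n(x)=U_{\ell(x)}\psi_n(x)\ \text{ if }|x|>T,\qquad
0\le Y_n(x)\le U_{n+1}\psi_n(x)\ \text{ if }|x|\le T .
\]
Summing (\ref{eig}) over the later bits gives $(1-uE)\psi_n=Q_n(\psi_n-uY_n)$, where $Q_n$ is the mutation matrix on $n$ bits. Two or more flips occur there with probability $O(u^2L^2)$, and $\sum_xY_n(x)=E=O(L)$. Expanding in $u$, we obtain
\begin{equation}\label{main}
(n-E)\psi_n(x)+Y_n(x)=\sum_{j\le n}\psi_n(x^j)+r_n(x),\qquad\sum_x|r_n(x)|=O(uL^2),
\end{equation}
where $x^j$ is $x$ with bit $j$ flipped. The remainder is exponentially small in $L$. In view of (\ref{poly}), every error term that we keep below is at least a fixed power of $1/L$. These terms absorb $r_n$, and we omit it from now on.

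\step{Step 4: the number of tolerated mutations.}
Put
\[
H_k=\He_k(h),\qquad v_k=H_kL^{-k/2},\qquad \mu=h\sqrt L,\qquad \eta=L^{-1/2}\log L .
\]
By interlacing of zeros, $H_k>0$ for $k\le T$, while $H_{T+1}=0$. The Hermite recursion gives, for $K\le n\le L$ and $0\le k\le T$,
\begin{equation}\label{herm}
kv_{k-1}+(n-k)v_{k+1}=(\mu+O(\eta))v_k .
\end{equation}
Fix such an $n$ and sum (\ref{main}) over $|x|=k$. With $y_k=\sum_{|x|=k}Y_n(x)$ and $m_{-1}=0$,
\begin{equation}\label{shell}
(n-E)m_k+y_k=(n-k+1)m_{k-1}+(k+1)m_{k+1}.
\end{equation}
Multiply by $v_k$ and sum over $k\le T$. Writing $S(n)=\sum_{k\le T}v_km_k(n)$, we find
\begin{equation}\label{test}
(n-E-\mu+O(\eta))S+\sum_{k\le T}v_ky_k=(T+1)v_Tm_{T+1}.
\end{equation}
At $n=L$ we have $y_k\le Cm_k$ for $k\le T$, so
\begin{equation}\label{Eup}
E\le L-\mu+C .
\end{equation}
Thus $n-E-\mu\ge-C\log L$ for $K\le n\le L$, and (\ref{test}) implies
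\[
|n-E-\mu|\,S+\sum_{k\le T}v_ky_k\le C(S\log L+v_T).
\]
In terms of $z_k=m_kL^{-k/2}$, the equations (\ref{shell}) with $k<T$ now read
\[
(k+1)z_{k+1}=hz_k-z_{k-1}+O(\eta(S+v_T)).
\]
Their solution is $z_k=z_0H_k/k!+O(\eta(S+v_T))$. Since $z_T\le Cv_T$, this gives $S\le Cv_T+C\eta S$, and so $S=O(v_T)$. Eliminating $z_0$, we get for $K\le n\le L$ and $k\le T$
\begin{equation}\label{mk}
m_k(n)=L^{-(T-k)/2}\Big[\frac{T!\,H_k}{k!\,H_T}\,m_T(n)+O(\eta)\Big].
\end{equation}
At a zero of $\He_{T+1}$, the Christoffel--Darboux formula says that $\sum_{k\le T}H_k^2/k!=(T+1)H_T^2/T!$. Hence
\begin{equation}\label{S}
S(n)=(T+1)v_T\,[m_T(n)+O(\eta)],\qquad m_T(n)=\Pr(\ell>n)-O(L^{-1/2}).
\end{equation}

\step{Step 5: an upper bound for $K<a\le L$.}
Let $\alpha_k$ and $\beta_k$ be the probabilities that $|g\cap[a-1]|=k$ together with $a\notin g$ and $a\in g$, respectively. Then $\beta_T=f(a)$. Sum (\ref{main}), with $n=a$, over the sets counted by $\beta_k$. For $k\le T$ we get
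\begin{equation}\label{beta}
(a-E)\beta_k+{\bf 1}[k=T]\,U_a\beta_T\le(a-k)\beta_{k-1}+(k+1)\beta_{k+1}+\alpha_k .
\end{equation}
Put $S^*(a)=\sum_{k\le T}v_k\beta_k$. We first show that
\begin{equation}\label{Sstar}
S^*(a)\le Cv_T\big(f(a)+L^{-1/2}\big).
\end{equation}
This is trivial for $T=0$. Otherwise let $h'<h$ be the largest zero of $\He_T$, and let $v'_k=\He_k(h')L^{-k/2}$, so that $v'_k\asymp v_k$ for $k<T$. Multiply (\ref{beta}) by $v'_k$ and sum over $k<T$. By (\ref{Eup}) and the analogue of (\ref{herm}) for $v'$,
\[
\big((h-h')\sqrt L-C\log L\big)\sum_{k<T}v'_k\beta_k\le Tv'_{T-1}\beta_T+CS(a-1)\le Cv_T(\sqrt L\,\beta_T+1).
\]
This proves (\ref{Sstar}).

Next multiply (\ref{beta}) by $v_k$ and sum over $k\le T$:
\[
(a-E-\mu+O(\eta))S^*(a)+v_TU_af(a)\le S(a-1)+(T+1)v_T\,m_{T+1}(a-1).
\]
By (\ref{S}) and $m_T+m_{T+1}\le1$, the right side is at most $(T+1)v_T(1+C\eta)$. Using (\ref{Eup}) and (\ref{Sstar}) on the left, we obtain
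\begin{equation}\label{upper}
\big[U_a-C(L-a+1)\big]f(a)\le T+1+C\eta .
\end{equation}
The bracket exceeds $U_a/2$ unless $L-a$ is bounded, and in that case $U_a$ is bounded too. Therefore $f(a)\le C/U_a$ for all $K<a\le L$. With (\ref{deadK}),
\begin{equation}\label{dead}
\Pr(\ell\le n)\le C/U_n+C/L\qquad(K\le n\le L).
\end{equation}

Choose $n=L-O(1)$ with $\Pr(\ell\le n)\le1/4$. Then $S(n)\asymp v_T$ by (\ref{S}), and (\ref{test}) gives $n-E-\mu\le C$. Together with (\ref{Eup}), this shows that
\begin{equation}\label{E}
E=L-h\sqrt L+O(1),
\end{equation}
which is (iii). Since $q\le1/2$, we also get $\Pr(\ell>L)\ge c>0$.

\step{Step 6: a lower bound for $K<a\le L$.}
Let $a\le n\le L$. Define $\alpha'_k$ and $\beta'_k$ like $\alpha_k$ and $\beta_k$, with the added requirement that $g$ has no ones in $(a,n]$. Sum (\ref{main}) at level $n$ over the sets counted by $\beta'_k$, and drop the terms with $j>a$. For $k\le T$,
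\[
(n-E+U_{n+1})\beta'_k+{\bf 1}[k=T]\,U_a\beta'_T\ge(a-k)\beta'_{k-1}+(k+1)\beta'_{k+1}+\alpha'_k .
\]
Multiply by $v_k$ and sum. Using (\ref{herm}), (\ref{E}) and $\beta'_k\le\beta_k$, we find
\[
CU_nS^*(a)+v_TU_af(a)\ge\sum_{k\le T}v_k\alpha'_k\ge S(a-1)-\sum_{i=a}^nS^*(i).
\]
For the last inequality, classify the genomes that have a one in $[a,n]$ by the position $i$ of the first such one. Now $S^*(i)\le Cv_T(1/U_i+L^{-1/2})$ by Step 5. With (\ref{S}) and (\ref{dead}), this gives
\[
U_af(a)\ge T+1-C\Big(\eta+\frac1{U_n}+\frac{U_n}{U_a}+\frac{U_n}{\sqrt L}\Big).
\]
Choose $n$ so that $U_n\asymp\min(U_a,\sqrt L)^{1/2}$. In combination with (\ref{upper}),
\[
U_af(a)=T+1+O(L^{-1/4}+U_a^{-1/2}).
\]
We divide by $\Pr(\ell\ge a)$, which is bounded below and equals $1-O(1/U_a+1/L)$. In this range $(a-1)\cdots(a-T)/L^T=1+O(L^{-1}\log L)$, so (i) follows for $K<a\le L$.

\step{Step 7: the ages $a\le K$.}
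Let $x\subset[a]$ have $T+1$ elements. By (\ref{bit}), the terms $j\notin x$ in (\ref{main}) add up to at most $L\psi_a(x)$. Hence
\begin{equation}\label{flux}
\big(U_{\ell(x)}+O(L)\big)\psi_a(x)=\sum_{j\in x}\psi_a(x\setminus j),\qquad U_{\ell(x)}\ge U_a\ge L^2 .
\end{equation}
We shall prove that, uniformly in $a\le K$,
\begin{equation}\label{flat}
\psi_a(x)=T!\,L^{-T}\big(1+O(L^{-1/4})\big)\qquad(x\subset[a],\ |x|=T).
\end{equation}

Take first $a=K$. For $T=0$ this is (\ref{deadK}), so let $T\ge1$. Choose $n\in[K,L]$ with $U_n\asymp L^{1/4}$, and set
\[
X_k^+=L^{k/2}\max_{x\subset[K],\,|x|=k}\psi_K(x),\qquad
X_k^-=L^{k/2}\min_{x\subset[n],\,|x|=k}\psi_n(x).
\]
Let $J$ be the matrix $(JX)_k=kX_{k-1}+X_{k+1}$ on the indices $1\le k\le T$, with the terms outside this range omitted. The same matrix on $0\le k\le T$ is irreducible and has the positive eigenvector $(H_k)$ with eigenvalue $h$. So $J$ has spectral radius below $h$, and $(h-J)^{-1}e_1=(H_1,\dots,H_T)$, where $e_1$ is the first unit vector.

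Evaluate (\ref{main}) at the maximizing and at the minimizing sets, and use (\ref{E}). For the maximum we drop $Y_K$, and (\ref{flux}) bounds the contribution of sets of size $T+1$ by $C/L$ times the maximum over sets of size $T$. For the minimum we drop those sets and use $Y_n\le U_{n+1}\psi_n$. Componentwise,
\[
(h-C\eta-J)X^+\le X_0^+e_1,\qquad
\big(h+CL^{-1/4}-(1-C\eta)J\big)X^-\ge X_0^-e_1 .
\]
Both matrices have nonnegative inverses, within $O(L^{-1/4})$ of $(h-J)^{-1}$. Thus
\[
X_k^+\le(H_k+CL^{-1/4})X_0^+,\qquad X_k^-\ge(H_k-CL^{-1/4})X_0^- .
\]
By (\ref{mk}), (\ref{S}) and (\ref{dead}), both $X_0^+=m_0(K)$ and $X_0^-=m_0(n)$ equal $L^{-T/2}(T!/H_T)(1+O(L^{-1/4}))$. Since $\psi_K(x)\ge\psi_n(x)$ for $x\subset[K]$, this proves (\ref{flat}) for $a=K$.

For $a<K$ the lower bound follows from $\psi_a(x)\ge\psi_K(x)$. For the upper bound, write $\psi_{a-1}(x)=\psi_a(x)+\psi_a(x\cup a)$. By (\ref{flux}), the maximum over sets of size $T$ grows by a factor of at most $1+C/U_a$ when $a$ is lowered by one. As $\sum_{a\le K}1/U_a=O(L^{-2})$, (\ref{flat}) follows.

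Now sum (\ref{flux}) over the $\binom{a-1}{T}$ sets $x$ whose largest element is $a$:
\[
U_af(a)=\binom{a-1}{T}(T+1)!\,L^{-T}\big(1+O(L^{-1/4})\big).
\]
With (\ref{deadK}), this completes the proof of (i). It also shows that $\Pr(\ell\le K)=O(L^{-2})$.

To finish (iv), write $p(a)$ as the sum of $\psi_K(x)$ over the sets $x$ containing $a$. The sets with $|x|=T$ contribute $T/L+O(L^{-5/4})$, by (\ref{flat}). Those with $|x|<T$ contribute $O(L^{-3/2})$, by the bound on $X_k^+$. The rest contribute $O(L^{-2})$.

\step{Step 8: the plateau.}
The product $\prod_{i>L}(1+U_i)$ is bounded. Hence (\ref{bit}) gives, uniformly in $L\le n\le B$, $x\subset[L]$ and $y\subset(L,n]$,
\[
\psi_n(x\cup y)\asymp2^{L-n}\psi_L(x).
\]
Since $\Pr(\ell>L)\ge c$, equations (\ref{mk}) and (\ref{S}) give $m_j(L)\asymp L^{-(T-j)/2}$ for $j\le T$. Therefore, for $k\le T$,
\[
m_k(n)\asymp2^{L-n}L^{-T/2}\sum_{j\le k}L^{j/2}\binom{n-L}{k-j}
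\asymp2^{L-n}L^{-T/2}\big(\sqrt L+n-L\big)^k .
\]
We insert this in (\ref{half}), using $\Pr(\ell\ge a)=\sum_{k\le T}m_k(a-1)$:
\[
q(a)\ge\frac1{2+U_a}\Big(1-\frac{CT}{\sqrt L+a-L}\Big)\qquad(a>L).
\]
For $K<a\le L$, (\ref{half}) and (\ref{S}) similarly give $q(a)\ge(1-CL^{-1/2})/(2+U_a)$. This proves (ii). \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem 2.} Let $\Pi_i$ be the projection onto the strings with at most $T$ ones among their first $i$ bits. On strings of length $n$, put
\[
W_n=\sum_{i\le n}w_i\Pi_i,\qquad D_n(z)=zQ_n^{-1}-W_n ,
\]
so that $W=W_B$. The matrix $Q_n$ is positive definite, and $Q_n^{-1}=Q_{n-1}^{-1}\otimes(P_++\zeta P_-)$. Hence
\[
D_n(z)=\widetilde D_n(z)-w_n\Pi_n,\qquad
\widetilde D_n(z)=D_{n-1}(z)\otimes P_++D_{n-1}(\zeta z)\otimes P_- .
\]
Suppose that $D_{n-1}(1)$ is positive definite. Then so are $D_{n-1}(z)$ and $\widetilde D_n(z)$ for all $z\ge1$. If $G_{n-1}$ is the restriction of $D_{n-1}^{-1}$ to $I_{n-1}$, then $F_n$ in (\ref{rec}) is the restriction of $\widetilde D_n^{-1}$ to $I_n$. It follows that $D_n(1)$ is positive definite exactly when the largest eigenvalue of $w_nF_n(1)$ is below $1$. In that case the resolvent identity shows that $G_n$ is the restriction of $D_n^{-1}$, and the induction continues. Likewise, $D_n(1)$ is positive semidefinite and singular exactly when that eigenvalue equals $1$.

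The conditions of the theorem therefore say that $D_n(1)$ is positive definite for $n<B$, and that $D_B(1)$ is positive semidefinite and singular. The last property means that $QW$ has Perron root $1$, which determines $\lambda$.

Conversely, take this $\lambda$ and sum (\ref{stat}) over the bits beyond $n$:
\[
D_n(1)\psi_n=d_n,\qquad d_n(x)=\sum_{i>n}w_i\Pr(g\cap[n]=x,\ \ell>i).
\]
For $n<B$ the vector $d_n$ is nonnegative, nonzero and supported on $I_n$. Thus $Q_nW_n\psi_n<\psi_n$ in every component. So $Q_nW_n$ has spectral radius below $1$, and $D_n(1)$ is positive definite. We conclude that $\psi_n=G_n(1)d_n$ on $I_n$, and the recursion for $d_n$ follows from its definition. For $n=B$, the equation $\widetilde D_B(1)\psi=w_B\Pi_B\psi$ gives the eigenvector statement. The eigenvalue is simple, because the kernel of $D_B(1)$ is spanned by $\psi$.

Finally, let $T=0$. Then $\widetilde D_a(1)\psi_a$ is a positive multiple of the unit vector at $\emptyset$. Hence $\psi_a(\emptyset)$ and $\psi_a(\{a\})$ are proportional to $G_{a-1}(1)+G_{a-1}(\zeta)$ and $G_{a-1}(1)-G_{a-1}(\zeta)$. The formula follows from $q(a)=\psi_a(\{a\})/(\psi_a(\emptyset)+\psi_a(\{a\}))$. \hfill$\square$

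\end{document}
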